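\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{{\cal E}}
\newcommand{\WW}{{\cal W}}
\newcommand{\tW}{\widetilde{\cal W}}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\epsilon}
\newcommand{\di}{\partial}
\newcommand{\gi}{\gamma_\infty}

\begin{document}

\title{\bf Strong gravitational waves and a sharp bound on dragging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rotational dragging caused by gravitational waves with a translational symmetry is studied without assuming that the waves are weak and without averaging the field equations. It is measured by the mean angle $\Theta$ between the direction in which a fixed star is seen and the direction in which light must be sent to reach it. For asymptotically conical spacetimes with complete light rays it is proved that $|\Theta|\le\pi(e^{\gi}-1)$, where $\gi$ measures the energy per unit length. No axial symmetry is needed. Exact rotating vacuum waves of any energy, surrounding a flat cavity, are then constructed, and their dragging is given by an exact quadrature. One rotating wave is written in closed form. Finally, pulses cut out of this wave are shown to come arbitrarily close to the bound for every $\gi>0$. The bound is therefore sharp, and gravitational waves alone can produce a dragging angle of any number of full turns.

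\bigskip
\noindent PACS numbers 04.20.Jb, 04.30.-w
\end{abstract}

\section{Introduction}

A gyroscope surrounded by rotating gravitational waves turns with respect to the distant stars, although there is no matter anywhere. It is natural to ask how much dragging waves of a given energy can produce. Perturbation theory cannot tell us, because it starts by assuming that the answer is small.

Bi\v c\'ak, Katz and Lynden-Bell \cite{BKL} showed how to calculate the effect for weak waves which are invariant under translations along an axis. They averaged the second-order field equations over the azimuth and obtained the angular velocity $\omega$ of the local inertial frames. The energy appears in their work as the value $\gi$ of a metric function at infinity, where space is a cone with deficit angle $\delta=2\pi(1-e^{-\gi})$. An explicit pulse was treated in \cite{LBK}; equations (3.3) and (5.4) of that paper show that it turns the central frame through $\pi\gi$. The later work on spherical pulses \cite{BKLL} and on the comparison of waves with matter \cite{Barker} is also of second order. Exact theorems on waves with one translational symmetry address other questions. Huneau \cite{Huneau} proved global existence for small waves. Andersson, Gudapati and Szeftel \cite{AGS} proved global regularity for a class of large waves, but these carry no angular momentum and cause no rotational dragging.

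Here we remove both the weakness and the averaging. An observer sees a fixed star in one direction and must aim in another to hit it with a light signal. Let $\Theta$ be the mean, over all the stars, of the angle between the two directions. For the metrics of \cite{BKL} it is the integral of $\omega$ along the incoming and outgoing rays. Our main result is that
\begin{equation}\label{main}
|\Theta|\le\pi\left(e^{\gi}-1\right)=\frac{\pi\delta}{2\pi-\delta},
\end{equation}
{\it and that for every $\gi>0$ there are smooth vacuum waves for which $\Theta$ is as close to the right-hand side as we please.} For weak waves the right-hand side reduces to the angle $\pi\gi$ met above.

The bound is a Lorentzian relative of Cohn-Vossen's inequality for a half-plane bounded by a geodesic \cite{CV}, and it has the same value as the deflection of light on a static cone \cite{DJH}. The energy theorem of Menotti and Seminara \cite{MS} concerns holonomies on one spacelike surface. In contrast, $\Theta$ involves the whole evolution outside a light cone. We use instead the idea of Penrose, Sorkin and Woolgar \cite{PSW}, developed in \cite{CG}, that a fastest causal curve from infinity to infinity cannot remain in the interior of spacetime. We apply it on a covering space and finish with Galloway's maximum principle \cite{Gal}.

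In the next section the boundary conditions are stated and $\Theta$ is defined. Section 3 contains the proof of (\ref{main}). There the boundary conditions are hypotheses; we do not show that they hold for all initial data. They are proved in Section 4 for a family of rotating waves of arbitrary energy, for which the averaged equations become exact. An explicit rotating wave is given in Section 5, and in Section 6 it is used to show that the bound is sharp. Its Ricci tensor is calculated in Appendix A.

\section{The metric, the fixed stars and the dragging angle}

A vacuum metric with a spacelike Killing vector $\di_z$ can be written as\footnote{Latin indices run over $0,1,2$ and $g_{ab}$ has signature $-++$. A dot means $\di_t$, a prime means $\di_\rho$, and coordinates used as subscripts of scalars denote derivatives. The notation and the standard facts of causality theory, including limit curves, are those of \cite{HE}.}
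\begin{equation}\label{four}
ds^2=e^{-2\psi}g_{ab}dx^adx^b+e^{2\psi}(dz+{\cal A}_adx^a)^2 .
\end{equation}
Introduce the twist potential $\sigma$ by $d{\cal A}=e^{-4\psi}*d\sigma$, and a function $U$ with values in the unit disc by $e^{2\psi}+i\sigma=(1+U)/(1-U)$. Give the disc the hyperbolic scalar product $\langle X,Y\rangle={\rm Re}(X\bar Y)/(1-|U|^2)^2$, with norm $\|\cdot\|$. The vacuum equations are then equivalent to \cite{Geroch,Moncrief}
\begin{equation}\label{red}
R_{ab}=2\langle\di_aU,\di_bU\rangle,\qquad \nabla^a\di_aU=0,
\end{equation}
where $R_{ab}$ is the Ricci tensor of $g_{ab}$ and $\nabla$ includes the connection of the disc. The waves of \cite{BKL} have $\sigma=0$. Light rays orthogonal to $\di_z$ project to null geodesics of $g_{ab}$. In this section and the next we use only one consequence of (\ref{red}), the null energy condition
\begin{equation}\label{nec}
R_{ab}X^aX^b\ge0\quad\mbox{for all null }X^a .
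\end{equation}

Fix an event $p$ and an observer passing through it, and use polar coordinates $t,\rho,\vf$ centred on this observer. Let $\EE$ be the closed set of events which lie neither in $I^+(p)$ nor in $I^-(p)$. We impose three conditions on the smooth three-dimensional spacetime $M$.

\medskip
\noindent(a) $M$ is an open subset of $\mathbb R^3$ and the plane $\Sigma=\{t=0\}$ is a spacelike Cauchy surface, with $t>0$ to its future. The axis $\rho=0$ is the observer's timelike worldline, $p$ is the origin, and the Cartesian coordinate frame is orthonormal at $p$.

\medskip
\noindent(b) There are positive constants $R_0,L$ such that the part of $\EE$ with $\rho\le R_0$ is compact and the rest has $|t|<\rho+L$. The {\it far zone} $\rho\ge R_0$, $|t|\le\rho+L$ belongs to $M$, and there
\begin{equation}\label{met}
g=e^{2\gamma}(-dt^2+d\rho^2)+r^2(d\vf-\omega\,dt)^2 .
\end{equation}
The functions $\gamma,r,\omega$ may depend on all three coordinates. In the far zone $\lambda=e^\gamma\rho/r$ and $1/\lambda$ are bounded, $|\omega|\le C\rho^{-1-\nu}$ for some $\nu>0$, and
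\begin{equation}
\lambda\to e^{\gi}\equiv1/\alpha\quad\mbox{uniformly as }\rho-|t|\to\infty .
\end{equation}

\noindent(c) A future-inextendible null geodesic which stays in $\EE$ is future complete, and likewise to the past.

\medskip
The form (\ref{met}) is that of \cite{BKL}, where $r$ is called $W$, but without axial symmetry. Condition (b) says that there are no horizons and that spacetime is conical at spatial infinity. It allows radiation at null infinity \cite{ABS}. By increasing $R_0$ we may assume that $\di_t$ is timelike in the far zone. We call its integral curves {\it vertical}, and put $u=t-\rho$, $v=t+\rho$.

We first need to know how far round the axis a distant causal curve can go. {\it Let a future-directed causal curve in $\EE$ start at a point with $t\ge0$ and $\rho=R$. As $R\to\infty$, the change of $\vf$ along it satisfies, uniformly in the curve,}
\begin{align}
|\Delta\vf|&\le\frac{\pi}{2\alpha}+o(1),\label{sweep}\\
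|\Delta\vf|&=o(1)\quad\mbox{\it if $u\ge-K$ at the starting point, with $K$ fixed.}\label{tail}
\end{align}
Indeed, $u$ and $v$ do not decrease along the curve, $-R\le u<L$, and $2\rho>v-L\ge R-L$. So for large $R$ it stays in the far zone, where
\[
|d\vf|\le|\omega|\,dt+\lambda\sqrt{du\,dv}/\rho .
\]
The first term integrates to $O(R^{-\nu})$. For the second we use
\[
S=2\arctan\sqrt{\frac{L-u}{v-L}},\qquad S_u<0,\quad S_v<0,\quad S_uS_v=\frac1{4\rho^2},
\]
which gives $\sqrt{du\,dv}/\rho\le-dS$. The function $S$ is positive, it starts at no more than $\pi/2+o(1)$, and it is $o(1)$ wherever $u\ge-K$. Since $\lambda$ is bounded, (\ref{tail}) follows. On the part of the curve with $u<-K$ we can make $\lambda$ as close to $1/\alpha$ as we wish by taking $K$ large, and (\ref{sweep}) follows too. The same estimates hold with time reversed.

A future-inextendible causal curve in $\EE$ leaves every compact set, so $\rho\to\infty$ along it. By (\ref{tail}), $\vf$ tends to a limit $\Phi$. We regard $\Phi$ as the label of the {\it fixed star} which the curve reaches. For curves issuing from a compact part of $\EE\cap\{t\ge0\}$, $u$ has a common lower bound in the far zone, so $\vf$ settles uniformly. Consequently, if such curves end at points $b_n$ with $\rho(b_n)\to\infty$ and converge to an inextendible curve, the limit curve reaches the star $\lim\vf(b_n)$.

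A future-inextendible causal curve from $p$ which stays in $\EE$ is a null geodesic on the boundary of $I^+(p)$. We call it a {\it direct ray}. Every star is reached by one. To see this, note that the vertical line $\rho=n$, $\vf=\Phi$ meets the boundary of $I^+(p)$; join $p$ to the meeting point by a null geodesic, and take a limit as $n\to\infty$. We continue $\vf$ along the ray as a real function which tends to $\Phi$, and denote its initial value by $\vt_+(\Phi)$. This is the direction in which the observer aims. Direct rays to the past define in the same way the direction $\vt_-(\Phi)$ in which the star is seen. Both functions increase by $2\pi$ when $\Phi$ does.

They may be multivalued, but they are strictly increasing. Two different direct rays to the future lie on one achronal boundary and meet only at $p$. Project them to $\Sigma$ along a timelike vector field which equals $\di_t$ near the axis and in the far zone. We obtain disjoint plane curves from $p$ to infinity, and such curves keep their order. It follows that all but countably many stars are reached by exactly one direct ray to the future and one to the past. We call these stars {\it regular}, and define the {\it dragging angle}
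\begin{equation}\label{Theta}
\Theta=\frac1{2\pi}\int_0^{2\pi}\left[\vt_-(\Phi)-\vt_+(\Phi)\right]d\Phi .
\end{equation}
The integrand is an angle measured in the observer's rest frame, with complete turns counted by the winding of the two rays. It does not depend on the coordinates used in the interior.

Suppose that (\ref{met}) holds everywhere and is axially symmetric. The rays through $p$ then have no angular momentum. They obey $\rho=|t|$, $d\vf=\omega\,dt$, so every star is displaced by the same angle
\begin{equation}\label{Thom}
\Theta=\int_{-\infty}^{\infty}\omega(t,|t|)\,dt=-\iint_{\rho>|t|}\omega'\,dt\,d\rho .
\end{equation}
Thus $\Theta$ is the rotation of the local inertial frames accumulated along the path of the light. The total turn $\int\omega(t,0)\,dt$ of the frame on the axis is the same double integral taken over all $\rho>0$. The two agree when the inside of the light cone of $p$ is flat.

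\section{The bound on dragging by waves without axial symmetry}

We prove a statement about individual stars. {\it If (\ref{nec}) and (a)--(c) hold, then}
\begin{equation}\label{point}
\Phi_+-\Phi_->\pi/\alpha\quad\Longrightarrow\quad\vt_+(\Phi_+)-\vt_-(\Phi_-)\ge\pi .
\end{equation}
The bound (\ref{main}) follows at once. Put $\Phi_-=\Phi$ and $\Phi_+=\Phi+B$ with $B>\pi/\alpha$, and average over $\Phi$. Since $\vt_+(\Phi)-\Phi$ is periodic, we get $B-\Theta\ge\pi$. Now let $B\to\pi/\alpha$. The reflection $\vf\to-\vf$ gives the same bound for $-\Theta$.

Suppose then that $B=\Phi_+-\Phi_->\pi/\alpha$ while $A=\vt_+(\Phi_+)-\vt_-(\Phi_-)<\pi$. By slightly lowering $\Phi_+$ and raising $\Phi_-$ we make both stars regular. By adding a non-negative multiple of $2\pi$ to $\Phi_+$ we arrange that $-\pi\le A<\pi$. If $A=-\pi$, we replace $\Phi_+$ by a regular value between $\Phi_+$ and $\Phi_++2\pi$. So we may assume
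\begin{equation}
|A|<\pi,\qquad B>\pi/\alpha .
\end{equation}
Let $\Gamma_\pm$ be the two direct rays. We shall show that a causal curve can go from one star to the other near $p$ but not far from it, and that the fastest such curve cannot exist.

\medskip
{\it The covering space.} Let $\WW$ be the complement of $J^+(p)\cup J^-(p)$. It is open, it contains every causal curve joining two of its points, and $\Sigma\setminus\{p\}$ is a Cauchy surface for it. Its universal cover $\tW$ is obtained by letting $\vf$ take all real values. It is globally hyperbolic, with Cauchy surface $\tS$. Pasts and futures of points of $\tW$ will be taken in $\tW$, and those of points on the axis in $M$. The rays $\Gamma_\pm$ are lifted to the edge of $\tW$, with $\vf\to\Phi_\pm$ along them.

After a rotation, the tangents of the rays at $p$ are $(\pm1,\cos\frac A2,\pm\sin\frac A2)$. The segment joining these two vectors is timelike, misses the axis and subtends the angle $A$. Hence a short timelike curve near $p$ joins the lift of $\Gamma_-$ to the lift of $\Gamma_+$. Let $q\in\tS$ be the point where it crosses $t=0$.

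We shall need the following fact and its time reverse. {\it Let $b_n\in\tW$ have $t(b_n)>0$, $\rho(b_n)\to\infty$ and $\vf(b_n)\to\Phi_+$, and let no $b_n$ lie in $I^+(q)$. Then there is a point $p_-$ on the axis, earlier than $p$, such that $b_n\notin I^+(p_-)$ for all large $n$.}

If not, a subsequence of the $b_n$ is reached by timelike curves from points of the axis tending to $p$. These curves cross $\Sigma$ at points tending to $p$ and afterwards lie in $\WW$. A limit curve is a direct ray to the star $\Phi_+$, so it is $\Gamma_+$ by regularity. By (\ref{tail}), the lifts which end at $b_n$ converge to our lift of $\Gamma_+$. But $q$ is joined to that lift by a timelike curve. Hence $b_n\in I^+(q)$ for some $n$, contrary to assumption.

\medskip
{\it The fastest curve.} Take points on $\Gamma_\pm$ with $\rho\to\infty$, and join them to $\tS$ by vertical segments $\ell_n^\pm$. Apart from their ends on the rays, these lie in $\tW$. Near those ends, $\ell_n^-$ lies in $I^-(q)$ and $\ell_n^+$ lies in $I^+(q)$.

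Let $a_n$ be the point at which $\ell_n^-$ leaves $I^-(q)$, so that $a_n\in J^-(q)\setminus I^-(q)$. The top of $\ell_n^+$ lies in $I^+(a_n)$. Its foot does not lie in $J^+(a_n)$ for large $n$, because $B$ exceeds the angle allowed by the time reverse of (\ref{sweep}). So $\ell_n^+$ contains a point $b_n\in J^+(a_n)\setminus I^+(a_n)$ with $t(b_n)>0$. An achronal null geodesic $\eta_n$ of $\tW$ joins $a_n$ to $b_n$. Moreover $b_n\notin I^+(q)$, since otherwise $b_n\in I^+(a_n)$. The fact just proved gives points $p_-$ and $p_+$ on the axis, before and after $p$, such that for large $n$
\begin{equation}\label{gap}
b_n\notin I^+(p_-),\qquad a_n\notin I^-(p_+).
\end{equation}

Choose $B'$ with $\pi/\alpha<B'<B$. By (\ref{sweep}) there is an $R$ with the following property. If $e_1,e_2\in\tS$ have $\rho\ge R$, with $e_1\in J^+(a_n)$ and $e_2\in J^-(b_n)$, then
\begin{equation}\label{far}
\vf(b_n)-\vf(a_n)\le B'+|\vf(e_1)-\vf(e_2)| .
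\end{equation}
The left-hand side tends to $B$. Hence for large $n$ the geodesic $\eta_n$ crosses $\tS$ at $\rho<R$. By (\ref{gap}) the crossing points also stay away from $p$.

We shift each triple $a_n,\eta_n,b_n$ by a multiple of $2\pi$ in $\vf$, which affects neither (\ref{gap}) nor (\ref{far}), and pass to a subsequence. The crossing points and the directions there then converge. The limit is an inextendible null geodesic $\eta$ of $M$. It avoids $I^+(p_-)$ and $I^-(p_+)$, and so lies in $\WW$. Its lift to $\tW$, also called $\eta$, is achronal because it is a limit of achronal curves.

\medskip
{\it The maximum principle.} The sets $F=I^+(\eta)$ and $P=I^-(\eta)$ are open, connected and disjoint. Each point of $F$ lies in $I^+(a_n)$ for large $n$, and each point of $P$ lies in $I^-(b_n)$. The achronal boundary $\di P$ is ruled by null geodesics which are future inextendible in $\tW$. By (\ref{gap}) they avoid the open set $I^+(p_-)$, which contains $J^+(p)$. They are therefore future inextendible in $M$ as well, and future complete by (c). In the same way the generators of $\di F$ are past complete.

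We now use Galloway's results (\cite{Gal}, Theorem 3.4 and Lemma 4.2), which together say the following. Let (\ref{nec}) hold. Let $S_1$ be an achronal $C^0$ null hypersurface ruled by future complete null geodesics, and $S_2$ one ruled by past complete null geodesics. If they meet at a point near which $S_2$ lies on the future side of $S_1$, then near that point they coincide and form a smooth null hypersurface.

This applies to $S_1=\di P$ and $S_2=\di F$ at each of their common points. Hence $N=\di P\cap\di F$ is a smooth null hypersurface, closed as a subset of $\tW$ and containing $\eta$. It has $P$ on one side and $F$ on the other.

Let $Z$ be the part of $\tS$ with $\rho>R$; it is connected. If $N$ met $Z$, there would be points $e_1\in F\cap Z$ and $e_2\in P\cap Z$ arbitrarily close together, and (\ref{far}) would give $B\le B'$. So $N$ misses $Z$. On the other hand, the vertical line through a distant point on the future half of $\eta$ meets $Z$ in $P$, and that through a distant point on the past half meets $Z$ in $F$.

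We can therefore cross $N$ from $P$ to $F$, travel inside $F$ to $Z$, travel along $Z$ to $P$, and return inside $P$ to where we began. This loop crosses the closed hypersurface $N$ exactly once, transversally. In the simply connected manifold $\tW$ that is impossible, and (\ref{point}) is proved.

\medskip
Thus {\it no observer in a spacetime satisfying (a)--(c) finds a dragging angle greater than $\pi(e^{\gi}-1)$, however strong or asymmetric the waves are.} The result holds also in the presence of any matter for which (\ref{nec}) is true.

\section{Strong rotating waves for which the averaging is exact}

To obtain examples we use both polarizations and put
\begin{equation}
U=e^{ik\vf}U_0(t,\rho),\qquad k=1,2,\dots,
\end{equation}
with $U_0$ complex. Rotations of the disc are isometries, so the source in (\ref{red}) does not depend on $\vf$. We can therefore take $g_{ab}$ in the form (\ref{met}) with exact axial symmetry, although the four-metric (\ref{four}) depends on $\vf$. This device is known for rotating scalar fields \cite{CHLP,JG}. The case without angular momentum is that of \cite{AGS}, and the estimates below follow the pattern used there and in \cite{Daf}.

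Put $D_u=\di_u+\frac12\omega\di_\vf$ and $D_v=\di_v+\frac12\omega\di_\vf$. Define $j$, which is $4G$ times the enclosed angular momentum per unit length, and $Q$ by
\begin{equation}\label{jdef}
\omega'=-2e^{2\gamma}j/r^3,\qquad Q=\|U_\vf\|^2+j^2/r^2 .
\end{equation}
With the exact Ricci tensor listed in the appendix of \cite{BKL}, equations (\ref{red}) become
\begin{gather}
j_u=2r\langle D_uU,U_\vf\rangle,\qquad j_v=-2r\langle D_vU,U_\vf\rangle,\label{ej}\\
(e^{-2\gamma}r_u)_u=-2re^{-2\gamma}\|D_uU\|^2,\qquad(e^{-2\gamma}r_v)_v=-2re^{-2\gamma}\|D_vU\|^2,\label{ray}\\
r_{uv}=\frac{e^{2\gamma}Q}{2r},\qquad
\gamma_{uv}=-\langle D_uU,D_vU\rangle-\frac{e^{2\gamma}}{4r^2}\Big(Q+\frac{2j^2}{r^2}\Big),\label{erg}\\
\left.\begin{array}{c}\nabla_{D_u}D_vU\\ \nabla_{D_v}D_uU\end{array}\right\}
=-\frac{r_uD_vU+r_vD_uU}{2r}+\frac{e^{2\gamma}}{4r^2}\nabla_\vf U_\vf\pm\frac{e^{2\gamma}j}{2r^3}U_\vf .\label{eU}
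\end{gather}
A central role is played by $\mu=|\nabla r|$, given by $\mu^2=-4e^{-2\gamma}r_ur_v$.

At $t=0$ we take $r=\rho$ and $\dot r=0$, so that $\mu=e^{-\gamma}$. We prescribe $U$ and its derivative $nU$ along the unit normal. Both are to be smooth and to vanish outside an interval $1\le\rho\le\rho_1$. The constraints are
\begin{equation}\label{con}
(\mu^2)'=-2\rho\left(\|nU\|^2+\mu^2\|U'\|^2\right)-\frac{2Q}\rho,\qquad
j'=-\frac{2\rho}\mu\langle nU,U_\vf\rangle,\qquad
\dot\gamma=\frac{2\rho}\mu\langle nU,U'\rangle ,
\end{equation}
with $\mu=1$ and $j=0$ on the axis. Call the solutions $\mu_0(\rho)$ and $j_0(\rho)$. Our only restriction is that the decreasing function $\mu_0$ should have a positive limit $\alpha$, that is, that the deficit angle should be less than $2\pi$. The first two constraints imply $|j_0'|\le-\rho\mu_0'$, whence
\begin{equation}\label{j0}
|j_0|\le\rho(1-\mu_0).
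\end{equation}

{\it Any such data have a smooth development on $M=\{|t|<\rho+\frac12\}$. It is flat in the cavity $|t|+\rho\le1$ and satisfies (a)--(c) with $e^{-\gi}=\alpha$.} It is enough to treat $t\ge0$. The cavity is flat by causality, and the rest of $M$ has $\rho>\frac14$, so the axis causes no difficulty.

During the evolution we may write $d\vf-\omega\,dt=d\hat\vf+\beta\,d\rho$, with $\dot\beta=\omega'$. Take $D_uU$, $D_vU$ and the first derivatives of $r$ and $\gamma$ as extra unknowns. Then (\ref{erg}), (\ref{eU}) and the equations for $\di_tj$ and $\dot\beta$ form a first-order semilinear hyperbolic system in one space dimension. The other equations are constraints, preserved by the Bianchi identities. The smooth solution continues as long as the unknowns, $1/r$ and $1/(1-|U|)$ remain bounded on compact sets. We now bound them.

While $r_u<0<r_v$, equations (\ref{ray}) and (\ref{erg}) give
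\begin{equation}\label{mono}
(\mu^2)_u=8re^{-2\gamma}r_v\|D_uU\|^2+\frac{2|r_u|Q}r,\qquad
-(\mu^2)_v=8re^{-2\gamma}|r_u|\,\|D_vU\|^2+\frac{2r_vQ}r .
\end{equation}
Comparing the last terms with the equation for $r_{uv}$, we find
\[
0\le(\ln r_v)_u\le(\ln\mu^2)_u,\qquad0\le-(\ln|r_u|)_v\le-(\ln\mu^2)_v .
\]
We integrate back along the null lines to the initial surface, or to the axis inside the cavity. With $w=\max(-u,0)$ and $m=\mu_0(w)^2/\mu_0(v)^2\le\alpha^{-2}$, the result is
\begin{equation}\label{bounds}
\mu_0(v)\le\mu\le\mu_0(w),\qquad1\le2r_v\le m,\qquad m^{-1}\le2|r_u|\le1,\qquad\rho\le r\le m\rho .
\end{equation}
So the signs of $r_u$ and $r_v$ persist, and $\gamma$ is bounded in terms of $\alpha$.

The inequality of the means, applied to (\ref{mono}), gives $2\|D_vU\|\,\|U_\vf\|\le-\mu_v$. This has two consequences. First, $|j_v|\le-r\mu_v$ by (\ref{ej}), and therefore
\begin{equation}\label{jb}
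|j|\le|j_0(w)|+r\left[\mu_0(w)-\mu_0(v)\right]\le r .
\end{equation}
Second, if $|U|=\tanh D$, then $\|U_\vf\|=\frac k2\sinh2D$ and $|D_v'|\le\|D_vU\|$, where $D_v'$ stands for $\di D/\di v$. So $|\di_v\cosh2D|\le-2\mu_v/k$. Hence $|U|$ stays uniformly below $1$, and $Q$ is bounded. Equations (\ref{eU}) now give linear inequalities for $\|D_uU\|$ and $\|D_vU\|$ along the null lines, and Gronwall's lemma bounds these on compact sets. The bounds on $\gamma_u$, $\gamma_v$ and $\beta$ follow by integration. The solution thus exists on all of $M$.

We return to the angle $\vf$ by setting
\begin{equation}\label{om}
\omega(t,\rho)=\int_\rho^\infty\frac{2j\,e^{2\gamma}}{r^3}\,d\bar\rho .
\end{equation}
This is the exact version of the second-order dragging law of \cite{BKL,LBK}. Now $j$ is constant for $u\le-\rho_1$, and $|j|\le r$ in the remaining strip, which has bounded width. Hence $\omega=O(\rho^{-2})$. As $w\to\infty$ we have $m\to1$ and $\mu\to\alpha$, so $\lambda\to1/\alpha$. Since $\EE=\{|t|\le\rho\}$, conditions (a) and (b) hold, with $L=\frac14$.

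For (c), take a null geodesic in $\EE$ with affine parameter $s$ and angular momentum $\ell$, so that $e^{2\gamma}u_sv_s=\ell^2/r^2$. From (\ref{ray}) and the Hessian of $r$,
\[
r_{ss}\le2r_{uv}u_sv_s+\frac{\ell^2\mu^2}{r^3}+\frac{2|\ell j|}{r^3}\left(r_vv_s+|r_u|u_s\right)\le\frac{C|\ell|}{r^2}\,t_s .
\]
In $\EE$ we have $r\ge t$. So $r_s$ is bounded above for $t\ge1$, whereas $r\to\infty$. Therefore $s\to\infty$, as required.

By (\ref{Thom}) and (\ref{jdef}), the dragging angle of these waves is
\begin{equation}\label{flux}
\Theta=\iint_{\rho>|t|}\frac{2j}{r^3}\,e^{2\gamma}dt\,d\rho .
\end{equation}
The integrand is the exterior derivative of the one-form $\omega\,dt$. It can be evaluated in any coordinates on the space of orbits of $\di_\vf$.

\section{Dragging of inertial frames in an explicit rotating wave}

Consider the metric
\begin{equation}\label{kundt}
g=dx^2+x^2\left[2\,dy\,d\chi+\left(y^2+c(x)\right)d\chi^2\right],
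\end{equation}
where $x>0$, $c>0$, $\chi$ has period $2\pi$, and $y$ increases to the future. It belongs to the Kundt class, whose general local form in three dimensions is given in \cite{PSM}. As shown in Appendix A,
\begin{equation}\label{ric}
R_{ab}=-\tfrac12(x^2c_x)_x\,\di_a\chi\,\di_b\chi,\qquad g^{ab}\di_a\chi\,\di_b\chi=0,\qquad\Box\chi=0 .
\end{equation}
Any function $U(\chi)$ therefore satisfies the second of equations (\ref{red}). Take a constant $f$ with $0<f<1$ and put
\begin{equation}
U=fe^{ik\chi},\qquad\ep=4\|U_\chi\|^2=\frac{4k^2f^2}{(1-f^2)^2}.
\end{equation}
The first of equations (\ref{red}) becomes $(x^2c_x)_x=-\ep$, so that
\begin{equation}\label{c}
c=c_0-\ep\ln x+c_1/x .
\end{equation}
Together with ${\cal A}=\pm xe^{-4\psi}\sigma_\chi\,d\chi$, the sign depending on the orientation, this gives an exact vacuum four-metric (\ref{four}) in closed form.

To see the dragging we complete the square:
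\begin{equation}\label{square}
g=dx^2-\frac{x^2dy^2}{y^2+c}+x^2(y^2+c)\left(d\chi+\frac{dy}{y^2+c}\right)^2 .
\end{equation}
Comparison with (\ref{met}) gives
\begin{equation}\label{dens}
r^2=x^2(y^2+c),\qquad j=-\tfrac12x^2c_x,\qquad
\frac{2j}{r^3}e^{2\gamma}dt\,d\rho=\frac{-c_x}{(y^2+c)^2}\,dy\,dx .
\end{equation}
An observer without angular momentum who stays at fixed $x$ has $d\chi/dy=-1/(y^2+c)$. During the whole history, such an observer at $x_1$ gains on one at $x_2>x_1$ the angle
\begin{equation}\label{gain}
\int_{x_1}^{x_2}\!\!\int_{-\infty}^\infty\frac{-c_x}{(y^2+c)^2}\,dy\,dx=\frac\pi{\sqrt{c(x_2)}}-\frac\pi{\sqrt{c(x_1)}} .
\end{equation}

If $c$ runs from $1$ down to $\alpha^2$, this is precisely the bound (\ref{main}). With matter that is easily arranged. Let $c=1$ for small $x$, and let $(x^2c_x)_x\le0$ have compact support. Then (\ref{kundt}) describes a thick shell of rotating null dust between a flat interior and a spinning cone; the thin shell of this kind is due to Mena, Nat\'ario and Tod \cite{MNT}. The vacuum solution (\ref{c}), however, has neither a regular axis nor a conical infinity. We must cut it off at both ends and show that little dragging is lost.

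\section{Pulses of finite energy which approach the bound}

Fix $\alpha$ with $0<\alpha<1$, and fix $k$. We shall take $\ep$ small and spread the wave over many decades of radius. The total energy then stays fixed, while the two edges carry little of it. Below, the constants $C$ and those implied by $O(\ep)$ depend neither on $\ep$ nor on the outer radius $\Lambda$.

Let $\zeta(\rho)$ be a smooth function rising from $0$ for $\rho\le1$ to $1$ for $\rho\ge2$. For $\Lambda\ge2$ take the data
\begin{equation}\label{data}
U=f\,\zeta(\rho)\left[1-\zeta(\rho/\Lambda)\right]e^{ik\vf},\qquad nU=-U_\vf/\rho .
\end{equation}
The constraints (\ref{con}) reduce to $\dot\gamma=0$ and
\begin{equation}\label{con2}
(\mu_0^2)'=-2\rho\mu_0^2\|U'\|^2-\frac{4\|U_\vf\|^2}\rho-\frac{2j_0^2}{\rho^3},\qquad j_0'=\frac{2\|U_\vf\|^2}{\mu_0}.
\end{equation}
We have $\|U_\vf\|^2\le\ep/4$ and $\rho^2\|U'\|^2\le C\ep$. As long as $\mu_0\ge\alpha/2$, it follows that
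\begin{equation}\label{slow}
0\le j_0\le C\ep\min(\rho,\Lambda),\qquad0\le-\rho\mu_0'\le C\ep ,
\end{equation}
and that $\mu_0$ falls by only $O(\ep)$ outside the interval $2\le\rho\le\Lambda$. Inside this interval $-\rho(\mu_0^2)'\ge\ep$. Thus $\mu_0(\infty)=1-O(\ep)$ for $\Lambda=2$, while $\mu_0(\infty)^2\le1-\ep\ln(\Lambda/2)$ in general. By continuity, for small $\ep$ we can choose $\Lambda$ so that $\mu_0(\infty)=\alpha$ exactly. Section 4 then gives a vacuum spacetime satisfying (a)--(c) with $e^{\gi}=1/\alpha$.

On $2\le\rho\le\Lambda$ the data are those of the explicit wave. Define $c$ and $x$ there by
\begin{equation}
\sqrt c=\mu_0+j_0/\rho,\qquad x=\rho/\sqrt c .
\end{equation}
Since $U'=0$ and $\|U_\vf\|^2=\ep/4$, equations (\ref{con2}) give
\[
(\sqrt c)'=-\frac{j_0\sqrt c}{\mu_0\rho^2},\qquad x'=\frac1{\mu_0},\qquad c_x=-\frac{2j_0}{x^2},\qquad\frac{dj_0}{dx}=\frac\ep2 .
\]
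So $c$ is of the form (\ref{c}). The initial metric $dx^2+x^2c\,d\vf^2$ and the angular momentum $j_0$ are those of the surface $y=0$ in (\ref{kundt}), with $\chi=\vf$. In both cases the second fundamental form has only a mixed component, which is fixed by $j$. For our data this is because $\dot r=\dot\gamma=0$, and for (\ref{kundt}) it follows from the symmetry $(y,\chi)\to(-y,-\chi)$. Finally, the unit normal to $y=0$ is $(c\,\di_y-\di_\chi)/r$, so the values of $nU$ agree too.

By uniqueness in the Cauchy problem, our solution coincides with the explicit wave in the domain of dependence
\[
{\cal D}=\{\rho-|t|\ge2,\ \rho+|t|\le\Lambda\}.
\]
Let $x_1$ and $x_2$ correspond to $\rho=2$ and $\rho=\Lambda$. From (\ref{j0}) and (\ref{slow}),
\begin{equation}\label{cb}
\alpha^2\le c\le1,\qquad0\le-c_x\le\frac{C\ep}x,\qquad c(x_1)=1-O(\ep),\qquad c(x_2)=\alpha^2+O(\ep).
\end{equation}
By (\ref{square}), the null boundaries of ${\cal D}$ obey $dy/\sqrt{y^2+c}=\pm dx/x$. Hence ${\cal D}$ is a region $|y|\le Y(x)$, $x_1\le x\le x_2$, with
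\[
\alpha\sinh\xi\le Y\le\sinh\xi,\qquad\xi=\min\left[\ln(x/x_1),\ln(x_2/x)\right].
\]
The contribution of ${\cal D}$ to (\ref{flux}) falls short of (\ref{gain}) by the integral over $|y|>Y$. This is at most $C\ep\int e^{-3\xi}dx/x=O(\ep)$. In view of (\ref{cb}), the contribution of ${\cal D}$ is
\begin{equation}\label{core}
\pi\left(1/\alpha-1\right)+O(\ep).
\end{equation}

In the rest of the region $\rho>|t|$ the solution is not explicit, but the estimates of Section 4 suffice. We take $t\ge0$, the past being similar. Then $0<w\le v$, $r$ is comparable with $v$, and $\gamma$ is bounded. Equations (\ref{jb}) and (\ref{slow}) give
\begin{equation}
|j|\le C\ep\,v\left[1+\ln(v/w)\right].
\end{equation}
Since $j=0$ for $v\le1$, three regions remain. The first is $w\le2$, $v\ge1$. Its contribution is at most
\[
C\ep\int_1^\infty\frac{dv}{v^2}\int_0^{\min(v,2)}\left[1+\ln(v/w)\right]dw=O(\ep).
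\]
The second is $w\le2\Lambda$, $v\ge\Lambda$. It gives the same integral after $v$ and $w$ are rescaled by $\Lambda$. In the third, $w\ge2\Lambda$, there are no waves and $j$ is a constant not exceeding $C\ep\Lambda$. Its contribution is at most
\[
C\ep\Lambda\int_{2\Lambda}^\infty dw\int_w^\infty\frac{dv}{v^3}=O(\ep).
\]
Adding these to (\ref{core}), and using (\ref{main}) for the upper limit, we obtain
\begin{equation}
\pi\left(e^{\gi}-1\right)-C\ep\ \le\ \Theta\ \le\ \pi\left(e^{\gi}-1\right).
\end{equation}

Therefore {\it for every $\gi>0$ the supremum of the dragging angle over vacuum spacetimes satisfying (a)--(c) is exactly $\pi(e^{\gi}-1)$.} It is approached by smooth waves with compactly supported initial data, observed from an exactly flat cavity. A dragging angle of more than $n$ full turns is possible if and only if $e^{\gi}>2n+1$.

The extremal waves use both polarizations, and we have not shown that the bound is sharp for waves with $\sigma=0$. Nor have we bounded the turn of a gyroscope over its whole history, which depends also on the inside of the light cone of $p$. For the weak pulse of \cite{LBK} that turn is $\pi\gi$, and for the shells of null dust in Section 5 it is $\pi(e^{\gi}-1)$. Whether vacuum waves can ever exceed the second value is left open.

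\appendix
\section{The Ricci tensor of the explicit rotating wave}

The metric (\ref{kundt}) is $2\theta^+\theta^-+(\theta^1)^2$, where
\[
\theta^+=x\,d\chi,\qquad\theta^-=d(xy)+\tfrac12xc\,d\chi,\qquad\theta^1=dx-xy\,d\chi .
\]
With $h=(xc)_x$ we have
\[
d\theta^+=\theta^1\wedge d\chi,\qquad d\theta^-=\tfrac12h\,\theta^1\wedge d\chi,\qquad d\theta^1=-\theta^-\wedge d\chi .
\]
The non-zero connection forms are therefore
\[
\varpi^+{}_1=-\varpi^1{}_-=d\chi,\qquad\varpi^-{}_1=-\varpi^1{}_+=\tfrac12h\,d\chi .
\]
All are multiples of $d\chi$, so their exterior products vanish. The only curvature forms are
\[
\Omega^-{}_1=-\Omega^1{}_+=\frac{h_x}{2x}\,\theta^1\wedge\theta^+ .
\]
The only frame component of the Ricci tensor is thus $R_{++}=-h_x/2x$. Since $xh_x=(x^2c_x)_x$, this is the first of equations (\ref{ric}). The other two follow from $\nabla\chi=x^{-2}\di_y$ and $\sqrt{-g}=x^2$.

\end{document}
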